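\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Id}{Id}

\title[Characterisation of Fresnel surfaces]{Characterisation of Fresnel surfaces and determination of a general linear electromagnetic medium}
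\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At each point of spacetime, a local and linear electromagnetic medium has $36$ parameters and defines a quartic surface of wave covectors, the Fresnel surface. We study which quartics arise in this way and which media share a Fresnel surface, with no restriction on the skewon part. Suppose a quartic is smooth or has only rational double points. We show that the media with this Fresnel surface, counted up to duality transformations, correspond one-to-one to an explicit finite set of divisor classes on a K3 surface. It follows that the $35$ components of the Tamm--Rubilar tensor density satisfy a single polynomial relation, of degree $27\,828\,198$, which generates all others. It also follows that the Fresnel surface of a generic medium tensor determines the tensor up to a M\"obius transformation and passage to the adjoint. In addition, we classify the medium tensors that have no dispersion equation.
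\end{abstract}

\maketitle

\section{Introduction}

In premetric electrodynamics the field on a $4$-manifold $N$ is a pair of $2$-forms $F,G$, and a local linear medium is a tensor $\kappa$ with $G=\kappa(F)$. At a point, $\kappa$ splits into a principal part with $20$ components, a skewon part with $15$ and an axion part with one. The possible wave covectors are the zeros of a quartic form, the \emph{Fresnel polynomial}, whose $35$ coefficients make up the Tamm--Rubilar tensor density \cite{OFR,HO}. Its zero set, the \emph{Fresnel surface}, takes over the role of the light cone. In Lorentz geometry we know which cones are light cones, and the light cone gives the metric up to a factor. The corresponding questions for media are: which quartics are Fresnel surfaces, and which media have the same Fresnel surface?

For skewon-free media much is known. H.~Bateman \cite{Bat} found that their Fresnel surfaces are in general Kummer surfaces; see also \cite{BFIH}. The skewon-free media with a given Kummer surface are described by F.~Klein's theory of cosingular quadratic line complexes \cite[Chapter 6]{GH}, \cite{AL}. Among the degenerate cases, A.~Favaro and L.~Bergamin \cite{FB} found all skewon-free media with a single light cone. M.~Dahl \cite{D2} characterised the invertible ones with two light cones, building on the decomposable media of \cite{LBF}.

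When a skewon part is allowed, both questions have remained open. F.~Hehl, Y.~Itin and Y.~Obukhov list the nature of these Fresnel surfaces as an unsolved problem \cite[Section 10.3]{HIO}; see also \cite{FH}. The problem of recovering $\kappa$ from its Fresnel surface was posed by Dahl in \cite{D1}, where it is shown that $\kappa$ and $\kappa^{-1}$ cannot be distinguished. For related invariances, see \cite{Per}. Together with scaling and the addition of an axion term, inversion generates the M\"obius transformations
\begin{equation}\label{eq:mob}
\kappa\mapsto(\gamma\Id+\delta\kappa)(\alpha\Id+\beta\kappa)^{-1},\qquad \alpha\delta-\beta\gamma\neq0.
\end{equation}
The adjoint $\overline\kappa$, in which the skewon part has the opposite sign, also has the same Fresnel surface as $\kappa$.

The main results of this paper are Theorems \ref{thm:fibres} and \ref{thm:main}. The first applies to every quartic with at most rational double points, which includes all smooth quartics and the wave surfaces of biaxial crystals. It gives a necessary and sufficient condition for the quartic to be a Fresnel surface, and it lists all media that produce it. The second shows that the closure of the set of Fresnel surfaces is an irreducible hypersurface of degree $27\,828\,198$ in the space of quartics. This hypersurface is also the closure of the set of smooth quartics that contain a smooth curve of degree $8$ and genus $5$. Theorem \ref{thm:main} further shows that for generic $\kappa$, the transformations \eqref{eq:mob} and the adjoint account for all ambiguity. At the opposite extreme, Theorem \ref{thm:nde} gives all $\kappa$ whose Fresnel polynomial vanishes identically. This problem was studied by I.~Lindell and A.~Favaro \cite{LF}, and the theorem shows that their list is not exhaustive.

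The method is to encode the medium in a sheaf on the Fresnel surface, and to characterise the sheaves that occur by the vanishing of cohomology. Passing from a matrix to its cokernel is the standard technique for determinantal hypersurfaces \cite{Bea}. It was used for symmetric maps of vector bundles in \cite{CC}, and other spaces of tensors are related to K3 surfaces in \cite{BHK}. The degree is obtained from a theorem of D.~Maulik and R.~Pandharipande \cite{MP}. Section \ref{sec:quartic} collects the results on quartics that we need, and Section \ref{sec:sheaf} treats the sheaf. The scope of the main theorems is discussed at the end of Section \ref{sec:main}. None of the arguments given here uses computer algebra.

\section{Preliminaries}

All results are pointwise. We fix $p\in N$ and set $V=T_p^*N\otimes\C$ and $W=\Lambda^2V$. We also fix a real volume element, so that $\Lambda^4V=\C$ and twisted tensors can be treated as ordinary ones. The wedge product is then a non-degenerate symmetric form on $W$. A superscript $c$ denotes complex conjugation. Let $\PP^3$ be the space of lines in $V$, and let $\PP^{34}$ be the space of quartic surfaces in $\PP^3$. A sheaf is \emph{acyclic} if all its cohomology groups, including $H^0$, vanish.

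\subsection{Media}

A \emph{medium tensor} is an element $\kappa\in\End W$. Its \emph{adjoint} is defined by $\kappa(F)\wedge F'=F\wedge\overline\kappa(F')$, and $\kappa$ is \emph{skewon-free} if $\overline\kappa=\kappa$. We allow complex coefficients, as is usual for time-harmonic fields. We call $\kappa$ \emph{real} if $\kappa^c=\kappa$ and \emph{Hermitian} if $\kappa^c=\overline\kappa$. Hermitian tensors model lossless media, including gyrotropic ones.

It is convenient to treat $F$ and $G$ on an equal footing.

\begin{definition}
A \emph{medium} is a $6$-dimensional subspace $\Gamma$ of $W\oplus W=W\otimes\C^2$. The constitutive equation is $(F,G)\in\Gamma$.
\end{definition}

We identify a medium tensor with its graph. Medium tensors then form a dense Zariski open subset of the $36$-dimensional Grassmannian of media. The definition also covers every constitutive law that gives $(\mathbf E,\mathbf H)$ as a linear function of $(\mathbf D,\mathbf B)$, as in \cite{Per}.

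\subsection{Duality transformations and the adjoint}

The group $GL_2(\C)$ acts on $W\otimes\C^2$ by the \emph{duality transformations}
\[
(F,G)\mapsto(\alpha F+\beta G,\ \gamma F+\delta G).
\]
Its orbits on media are called \emph{duality classes}. The image of the graph of $\kappa$ is a graph precisely when $\alpha\Id+\beta\kappa$ is invertible, and the new tensor is then given by \eqref{eq:mob}.

The \emph{adjoint} $\overline\Gamma$ of a medium is its orthogonal complement for the symplectic form
\[
\omega\big((F,G),(F',G')\big)=F\wedge G'-G\wedge F'.
\]
For tensors this agrees with the earlier definition, so the terms skewon-free, real and Hermitian extend to media. Since $g\in GL_2(\C)$ multiplies $\omega$ by $\det g$, we have $\overline{g\Gamma}=g\overline\Gamma$.

\subsection{The Fresnel surface}

For $\xi\in V\setminus\{0\}$, the amplitudes of plane waves with wave covector $\xi$ form the space
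\[
\Gamma(\xi)=\{(F,G)\in\Gamma:\xi\wedge F=\xi\wedge G=0\}=\Gamma\cap\big((\xi\wedge V)\otimes\C^2\big).
\]
For a medium tensor, let
\begin{equation}\label{eq:b}
b_\xi(u,v)=\xi\wedge u\wedge\kappa(\xi\wedge v),\qquad u,v\in V/\C\xi.
\end{equation}
Up to a universal non-zero constant, the Fresnel polynomial $\cG_\kappa(\xi)=\cG^{ijkl}\xi_i\xi_j\xi_k\xi_l$ equals $\det(b_\xi(e_r,e_s))_{r,s=1}^3$, where $\xi\wedge e_1\wedge e_2\wedge e_3=1$. See \cite{OFR,HO} or \cite[Section 3]{D1}.

We restate this using vector bundles on $\PP^3$. Let $\cQ=(V\otimes\cO)/\cO(-1)$, and let $\cA\cong\cQ(-1)$ be the subbundle of $W\otimes\cO$ with fibres $\xi\wedge V$. These fibres are maximal isotropic subspaces of $W$, so
\[
\cE:=(W\otimes\cO)/\cA\ \cong\ \cA^*\ \cong\ \Omega^1_{\PP^3}(2).
\]
This bundle has rank $3$ and determinant $\cO(2)$. The Euler sequence gives the standard facts
\begin{equation}\label{eq:bott}
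\begin{gathered}
H^0(\cE)=W,\qquad \Hom(\cE,\cE)=\C,\qquad \chi(\cE(-2))=-1,\\
\cE^*,\ \cE(-1)\ \text{and}\ \cE(-3)\ \text{are acyclic}.
\end{gathered}
\end{equation}
A medium defines a map between bundles of rank $6$,
\[
\varphi_\Gamma\colon\Gamma\otimes\cO\to\cE\otimes\C^2,
\]
whose kernel at $\xi$ is $\Gamma(\xi)$. Its determinant is a quartic form $\cG_\Gamma$, defined up to a constant factor. When $\cG_\Gamma\neq0$, the \emph{Fresnel surface} is the corresponding element $X(\Gamma)\in\PP^{34}$. It depends only on the duality class of $\Gamma$.

If $\Gamma$ is the graph of $\kappa$, the first component of $\varphi_\Gamma$ is the quotient map with kernel $\cA$. The second component restricts on $\cA$ to the map $\cA\to\cA^*$ defined by \eqref{eq:b}. Hence $\cG_\Gamma$ is the usual Fresnel polynomial $\cG_\kappa$. For any medium, $\cG_\Gamma(dt)\neq0$ says that $(\mathbf D,\mathbf B)$ are coordinates on $\Gamma$. Thus every medium with $\cG_\Gamma\neq0$ is a constitutive law in the sense of \cite{Per} for a suitable time function.

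\section{Results for quartic surfaces}\label{sec:quartic}

This section contains the facts about quartics that are used in Section \ref{sec:main}. Our general reference for K3 surfaces is \cite{Huy}.

\subsection{Rational double points}\label{sec:rdp}

Suppose $X$ is a quartic with at most rational double points, that is, singularities of type $A$, $D$ or $E$. Then $X$ is normal and irreducible, and its minimal resolution $\pi\colon Y\to X$ is a K3 surface. Let $H$ be the pull-back of the plane class, so that $H$ is nef and $H^2=4$. The Riemann--Roch formula reads $\chi(\cO_Y(D))=2+\frac12D^2$.

We call a line bundle on $Y$ \emph{$\pi$-nef} if it has non-negative degree on every curve contracted by $\pi$. The two parts of the next proposition are \cite[Lemma 1.1]{AV} and \cite[Theorem 12.1]{Lip}.

\begin{proposition}\label{prop:AV}\
\begin{enumerate}
\item If $\cL$ is a reflexive sheaf of rank one on $X$, then $\cM=\pi^*\cL/\mathrm{torsion}$ is a $\pi$-nef line bundle and $\pi_*\cM=\cL$.
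\item If $\cM$ is a $\pi$-nef line bundle, then $R^1\pi_*\cM=0$ and $\pi^*\pi_*\cM\to\cM$ is surjective.
\end{enumerate}
\end{proposition}

\begin{definition}\label{def:D}
Let $\cD(X)$ be the set of $\pi$-nef classes $D\in\Pic Y$ such that
\begin{equation}\label{eq:D}
D\cdot H=0,\qquad D^2=-8,
\end{equation}
and neither $H+D$ nor $H-D$ is effective.
\end{definition}

By the Hodge index theorem, the orthogonal complement of $H$ in $\Pic Y$ is negative definite. Hence $\cD(X)$ is finite.

\subsection{A Noether--Lefschetz hypersurface}\label{sec:NL}

Let $\cN\subset\PP^{34}$ be the set of smooth quartics that carry a divisor class satisfying \eqref{eq:D}. Let $\cN_2\subset\cN$ consist of those with Picard number $2$, and let $\Sigma$ be the Zariski closure of $\cN$.

By the local Torelli theorem, the local period map of smooth quartics is a submersion. Therefore $r$ independent integral classes orthogonal to $H$ are all algebraic on a locus that is empty or is a submanifold of codimension $r$. Taking $r=1$ and $r=2$ and using Baire's theorem, we see that $\cN_2$ is dense in $\cN$.

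\begin{lemma}\label{lem:rank2}
Suppose $X\in\cN_2$ and $D$ satisfies \eqref{eq:D}. Then $\Pic X=\Z H\oplus\Z D$ and $\cD(X)=\{D,-D\}$.
\end{lemma}

\begin{proof}
Any class can be written as $v=\frac a4H+\frac b8D$ with integers $a=v\cdot H$ and $b=-v\cdot D$. Since $v^2$ is even, $2a^2\equiv b^2\pmod{16}$. The left side is $0$, $2$ or $8$ and the right side is $0$, $1$, $4$ or $9$. So both vanish, and $4$ divides $a$ and $b$. If $8$ does not divide $b$, then $D/2$ is a class of square $-2$ and degree $0$. By Riemann--Roch one of $\pm D/2$ is effective, which is impossible since $H$ is ample. This proves the first claim.

It follows that $\pm D$ are the only solutions to \eqref{eq:D}, and that every curve on $X$ has degree divisible by $4$. An effective divisor in the class $H\pm D$ would thus be a reduced irreducible curve with self-intersection $-4$. The adjunction formula rules this out.
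\end{proof}

\begin{proposition}\label{prop:degree}
$\Sigma$ is a hypersurface of degree $27\,828\,198$.
\end{proposition}

\begin{proof}
Let $h,d$ be integers with $n=(d^2-8h+8)/8>0$. To these, \cite{MP} attaches a divisor in the space of smooth quartics. It is the sum of the Noether--Lefschetz hypersurfaces of all Picard lattices of rank $2$, each weighted by the number of classes $v$ in the lattice with $v^2=2h-2$ and $v\cdot H=d$. By \cite[Corollary 2]{MP}, its closure has degree $\Theta[n]-\Psi[n]$. Here $[n]$ denotes the coefficient of $q^n$, $\Psi=108\sum_{k>0}q^{k^2}$, and $\Theta$ is an explicit modular form of weight $21/2$. For $h=-3$ and $d=0$ we have $n=4$, and by Lemma \ref{lem:rank2} the closure is $2\Sigma$.

The vector valued form whose components make up $\Theta$ is $-F_0-\frac54F_1-\frac{16}{21}F_2$, where $F_k$ is the $k$th Rankin--Cohen bracket of the theta series $\sum_{r\in\Z}q^{r^2/8}v_{r\bmod4}$ with the Eisenstein series of weight $10-2k$ \cite[Section 6]{MP}. For an integer $n$ this says that $\Theta[n]$ is the sum of $t(j,m)$ over all integers $j$ and $m\ge0$ with $m+2j^2=n$. Here $t(j,0)=-1+20j^2-64j^4$, and for $m>0$,
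\[
t(j,m)=264\,\sigma_9(m)+300(32j^2-m)\,\sigma_7(m)+144(224j^4-56j^2m+m^2)\,\sigma_5(m),
\]
where $\sigma_k(m)=\sum_{e\mid m}e^k$. As a check, this returns the values $\Theta[1]=108$ and $\Theta[2]=76\,950$ listed in \cite{MP}. For $n=4$ we obtain
\[
\Theta[4]=t(0,4)+2\,t(1,2)=51\,961\,176+2\cdot1\,847\,664=55\,656\,504.
\]
Hence $\deg\Sigma=\frac12(55\,656\,504-108)=27\,828\,198$.
\end{proof}

\section{Results for media with an arbitrary skewon part}\label{sec:sheaf}

We first show that a duality class of media with $\cG_\Gamma\ne0$ amounts to a sheaf with prescribed cohomology. Section \ref{sec:nde} treats the remaining tensors, for which $\cG_\kappa=0$.

\subsection{The Fresnel sheaf}

If $\cG_\Gamma\neq0$, then $\varphi_\Gamma$ is injective as a map of sheaves. We define the \emph{Fresnel sheaf} $\cL_\Gamma$ by the exact sequence
\begin{equation}\label{eq:res}
0\longrightarrow\Gamma\otimes\cO\xrightarrow{\ \varphi_\Gamma\ }\cE\otimes\C^2\longrightarrow\cL_\Gamma(2)\longrightarrow0.
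\end{equation}
By Cramer's rule, $\cL_\Gamma$ is a sheaf on $X(\Gamma)$. Its fibre at $\xi$ has the same dimension as $\Gamma(\xi)$.

\begin{definition}
A coherent sheaf $\cL$ on $\PP^3$ is \emph{admissible} if its support has dimension at most $2$, the sheaves $\cL(1)$ and $\cL(-1)$ are acyclic, and $\chi(\cL)=-2$.
\end{definition}

\begin{theorem}\label{thm:sheaf}
The assignment $\Gamma\mapsto\cL_\Gamma$ is a bijection from duality classes of media with $\cG_\Gamma\neq0$ to isomorphism classes of admissible sheaves. For an admissible $\cL$ we have $\Hom(\cE,\cL(2))\cong\C^2$, and the medium is the kernel of the evaluation map,
\begin{equation}\label{eq:rep}
\Gamma=\ker\Big(W\otimes\Hom(\cE,\cL(2))\longrightarrow H^0(\cL(2))\Big).
\end{equation}
Moreover, every isomorphism $\cL_\Gamma\to\cL_{\Gamma'}$ is induced by a unique $g\in GL_2(\C)$ with $g\Gamma=\Gamma'$.
\end{theorem}

\begin{proof}
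The sheaves $\cO(-1)$, $\cO(-2)$ and $\cO(-3)$ are acyclic. Twisting \eqref{eq:res} by them and using \eqref{eq:bott} shows that $\cL_\Gamma$ is admissible.

Since $\cE^*$ is acyclic, applying $\Hom(\cE,\cdot)$ to \eqref{eq:res} gives
\[
\Hom(\cE,\cL_\Gamma(2))=\Hom(\cE,\cE\otimes\C^2)=\C^2.
\]
Taking global sections in \eqref{eq:res} now gives \eqref{eq:rep}. We also see that a map $\cL_\Gamma(2)\to\cL_{\Gamma'}(2)$ has a unique lift to an endomorphism of $\cE\otimes\C^2$. The lift is a $2\times2$ matrix $g$ with $g\Gamma\subset\Gamma'$. By uniqueness, $g$ is invertible when the map is an isomorphism. Conversely, any $g\in GL_2(\C)$ induces an isomorphism $\cL_\Gamma\to\cL_{g\Gamma}$.

It remains to show that every admissible $\cL$ comes from a medium. By Beilinson's theorem \cite{Bei}, there is a spectral sequence
\[
E_1^{-r,q}=H^q(\cL(1-r))\otimes\Omega^r(r),\qquad 0\le r\le3,
\]
that converges to $\cL(1)$ in total degree $0$ and to zero in all other degrees. By assumption, the columns $r=0,2$ and the row $q=3$ vanish. The only differentials that can be non-zero are therefore
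\[
\partial_q\colon H^q(\cL(-2))\otimes\cO(-1)\longrightarrow H^{q-1}(\cL)\otimes\Omega^1(1).
\]
The kernel of $\partial_q$ lies in total degree $q-3$ and its cokernel in total degree $q-2$. For $q=3$ this gives $H^2(\cL)=0$. For $q=1$ it gives an isomorphism $\cO(-1)^a\cong\Omega^1(1)^b$ with $b=h^0(\cL)$. Ranks give $a=3b$ and first Chern classes give $a=b$, so $H^0(\cL)=0$. Hence $h^1(\cL)=-\chi(\cL)=2$.

Finally, $\partial_2$ is injective with cokernel $\cL(1)$. This cokernel has rank zero, so $h^2(\cL(-2))=6$. Twisting by $\cO(1)$ gives an exact sequence
\[
0\to\cO^6\to\cE\otimes\C^2\to\cL(2)\to0.
\]
On global sections, the first map embeds $\C^6$ as a subspace $\Gamma\subset W\otimes\C^2$, and $\cL\cong\cL_\Gamma$.
\end{proof}

\begin{proposition}\label{prop:adj}
Suppose $\cG_\Gamma\ne0$ and $X=X(\Gamma)$. Then $X(\overline\Gamma)=X$ and $\cL_{\overline\Gamma}\cong\mathcal{H}om(\cL_\Gamma,\cO_X)$.
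\end{proposition}

\begin{proof}
The cokernel of $\varphi_{\overline\Gamma}$ is the quotient of $W\otimes\C^2\otimes\cO$ by $\cA\otimes\C^2+\overline\Gamma\otimes\cO$. It is therefore also the cokernel of
\[
\cA\otimes\C^2\longrightarrow\big((W\otimes\C^2)/\overline\Gamma\big)\otimes\cO.
\]
The fibres of $\cA\otimes\C^2$ are Lagrangian for $\omega$, so $\omega$ identifies this map with the transpose of $\varphi_\Gamma$. Two square presentations of one sheaf have determinants that generate the same ideal. Hence $X(\overline\Gamma)=X$. We also obtain $\cL_{\overline\Gamma}\cong\mathcal{E}xt^1(\cL_\Gamma,\cO(-4))$. The last claim follows by applying $\mathcal{H}om(\cL_\Gamma,\cdot)$ to $0\to\cO(-4)\to\cO\to\cO_X\to0$, since $\cG_\Gamma$ annihilates $\cL_\Gamma$.
\end{proof}

\subsection{Media with an irreducible Fresnel polynomial}

\begin{lemma}\label{lem:irr}
Suppose $\cG_\Gamma$ is irreducible, and let $X=X(\Gamma)$.
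\begin{enumerate}
\item $\dim\Gamma(\xi)=1$ at smooth points of $X$. The sheaf $\cL_\Gamma$ is torsion-free of rank one on $X$, and it is reflexive if $X$ is normal.
\item If $g\Gamma=\Gamma$, then $g$ is a scalar.
\item If $\overline\Gamma$ is in the duality class of $\Gamma$, then $\overline\Gamma=\Gamma$.
\item If $\Gamma$ and $g\Gamma$ are both real or both Hermitian, then $g$ is a multiple of a real matrix.
\item If $\Gamma^c$ is in the duality class of $\Gamma$ and $X$ has a smooth real point, then this class contains a real medium.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the determinant of $\varphi_\Gamma$ vanishes to second order wherever the corank is at least $2$. This gives the first claim and the rank. By \eqref{eq:res}, $\cL_\Gamma$ has depth $2$ at every closed point of $X$, which gives the remaining claims.

By (i), every automorphism of $\cL_\Gamma$ is a scalar. Part (ii) then follows from the uniqueness in Theorem \ref{thm:sheaf}.

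For (iii), suppose $\overline\Gamma=g\Gamma$. Taking adjoints gives $\Gamma=g\overline\Gamma=g^2\Gamma$, so $g^2$ is a scalar. Suppose $g$ is not a scalar. After rescaling $g$ and applying a duality transformation to $\Gamma$, we may assume $g=\operatorname{diag}(1,-1)$. Then $\Gamma$ is maximal isotropic for the non-degenerate symmetric form $F\wedge G'+G\wedge F'$, and so is each $(\xi\wedge V)\otimes\C^2$. In a connected family of maximal isotropic subspaces, the dimension of the intersection with a fixed one has constant parity. But $\dim\Gamma(\xi)$ is $0$ off $X$ and $1$ at smooth points of $X$. Hence $g$ is a scalar.

For (iv), both assumptions give $g^c\Gamma^c=g\Gamma^c$. By (ii) applied to $\Gamma^c$, we have $g^c=\lambda g$ for a scalar $\lambda$. Then $|\lambda|=1$ and $\lambda^{1/2}g$ is real.

For (v), suppose $g\Gamma^c=\Gamma$. The antilinear map $Jx=gx^c$ preserves $\Gamma$, so $J^2=gg^c$ is a scalar. At a smooth real point $\xi$, the map $J$ preserves the line $\Gamma(\xi)$, whence this scalar is positive. After rescaling, $gg^c=1$. By Hilbert's Theorem 90, $g=h^{-1}h^c$ for some $h\in GL_2(\C)$, and then $h\Gamma=h^c\Gamma^c$ is real.
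\end{proof}

\subsection{Media with no dispersion equation}\label{sec:nde}

\begin{theorem}\label{thm:nde}
For a medium tensor $\kappa$, the following conditions are equivalent:
\begin{enumerate}
\item $\cG_\kappa=0$.
\item There are a non-scalar $S\in\End V$ and a polynomial $f$ such that $\eta=\kappa$ or $\eta=\overline\kappa$ satisfies
\begin{equation}\label{eq:nde}
\eta(\xi\wedge S\xi)=\xi\wedge f(S)\xi\qquad\text{for all }\xi\in V.
\end{equation}
\end{enumerate}
Every pair $(S,f)$ occurs. Equation \eqref{eq:nde} defines $\eta$ consistently on the span of the forms $\xi\wedge S\xi$ and leaves it arbitrary on a complement.
\end{theorem}

\begin{proof}
Passing to the adjoint transposes the form \eqref{eq:b}, so $\cG_{\overline\kappa}=\cG_\kappa$. If (ii) holds, then $F=\xi\wedge S\xi$ gives a non-zero plane wave in $\eta$ for generic $\xi$. Hence (i) holds.

Conversely, suppose $\cG_\kappa=0$, and view $b$ as a section of $\cQ^*\otimes\cQ^*(2)$. We claim that, after possibly replacing $\kappa$ by $\overline\kappa$, there is a non-scalar $S$ with
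\begin{equation}\label{eq:kerS}
b_\xi(\,\cdot\,,S\xi)=0\qquad\text{for all }\xi.
\end{equation}
We use the following observation. If $\mathcal F_1,\mathcal F_2$ are vector bundles on $\PP^3$, a section of $\mathcal F_1\otimes\mathcal F_2$ of generic rank one is the product of sections of $\mathcal F_1(k)$ and $\mathcal F_2(-k)$ for some $k$. Indeed, the saturation of the image of $\mathcal F_1^*\to\mathcal F_2$ is reflexive of rank one, and hence equals $\cO(k)$.

Suppose $b$ has generic rank $2$. Since $\Lambda^2\cQ^*\cong\cQ(-1)$, the adjugate of $b$ is a section of $\cQ\otimes\cQ(2)$ of generic rank one. It is thus a product of non-zero sections of $\cQ(k)$ and $\cQ(2-k)$, which lie in the left and right kernels of $b$. One of the two twists is at most $1$. Multiplying by a polynomial if necessary, we find a non-zero section of $\cQ(1)$ in one of the kernels. As $H^0(\cQ(1))=\End V/\C\Id$, the claim follows.

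Suppose $b$ has generic rank $1$. Since $H^0(\cQ^*(k))=0$ for $k\le0$, both factors of $b$ lie in $H^0(\cQ^*(1))=W^*$. So $b_\xi(u,v)=B_1(\xi\wedge u)B_2(\xi\wedge v)$ with $B_1,B_2\in W^*$. The condition $B_2(\xi\wedge S\xi)\equiv0$ consists of $10$ linear equations for the $16$ entries of $S$, so it has a non-scalar solution. If $b=0$, any $S$ will do. This proves \eqref{eq:kerS}.

Equation \eqref{eq:kerS} says that $\xi\wedge\kappa(\xi\wedge S\xi)=0$. By exactness of the Koszul complex, $\kappa(\xi\wedge S\xi)=\xi\wedge T\xi$ for some $T\in\End V$. We show that $T$ is a polynomial in $S$. In a basis, $\xi\wedge S\xi$ is the skew matrix $BS^t-SB$ with $B=\xi\xi^t$. These $B$ span the symmetric matrices, so for symmetric $B$,
\begin{equation}\label{eq:ST}
SB=BS^t\quad\Longrightarrow\quad TB=BT^t.
\end{equation}
Each Jordan block is similar to a complex symmetric matrix. We may therefore choose the basis so that $S$ is a direct sum of symmetric cyclic blocks, with block projections $P_i$. Taking $B=\Id$ shows that $T$ is symmetric. So $T$ commutes with every symmetric matrix that commutes with $S$, and in particular with each $P_i$.

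Let $C$ be any matrix that commutes with $S$, and set $C_{ij}=P_iCP_j$. Since the blocks are cyclic, $C_{ii}$ is $P_i$ times a polynomial in $S$, and hence symmetric. For $i\ne j$ we have $C_{ij}=P_i(C_{ij}+C_{ij}^t)$. Thus $T$ commutes with $C$. By the double centraliser theorem, $T=f(S)$ for a polynomial $f$.

Lastly, \eqref{eq:ST} holds for every $T=f(S)$, which is the asserted consistency.
\end{proof}

For example, if $S$ has rank one with image $\C a$ and $f(S)=\lambda S$, we obtain all tensors that act as a scalar on a subspace $a\wedge V$. They form a family of dimension $3+1+18=22$. The two families in \cite{LF} depend on at most $21$ and $19$ parameters, so they cannot contain it.

\section{Characterisation of Fresnel surfaces and determination of the medium}\label{sec:main}

Recall the finite set $\cD(X)$ from Definition \ref{def:D} and the hypersurface $\Sigma$ from Section \ref{sec:NL}. By an \emph{optic axis} of $\Gamma$ we mean a point of $\PP^3$, possibly non-real, where $\dim\Gamma(\xi)\geq2$.

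\begin{theorem}\label{thm:fibres}
Suppose $X$ is a quartic with at most rational double points, and $\pi\colon Y\to X$ is its minimal resolution.
\begin{enumerate}
\item Formula \eqref{eq:rep} with $\cL=\pi_*\cO_Y(D)$ gives a bijection from $\cD(X)$ to the set of duality classes of media with Fresnel surface $X$. In particular, there are finitely many such classes, and $X$ is a Fresnel surface if and only if $\cD(X)\neq\emptyset$.
\item Suppose $X$ is real and has a smooth real point. Then the real media with Fresnel surface $X$, up to real duality transformations, correspond to the elements of $\cD(X)$ that are fixed by complex conjugation of divisors.
\item Suppose $X=X(\Gamma)$ and all singular points of $X$ are nodes. Then $\Gamma$ is skewon-free if and only if it has $16$ optic axes. If $X$ has $16$ nodes and $Y$ has Picard number $17$, then $\cD(X)$ has exactly one element.
\end{enumerate}
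\end{theorem}

\begin{theorem}\label{thm:main}\
\begin{enumerate}
\item The hypersurface $\Sigma$ is irreducible, and it is the Zariski closure of each of the following sets:
\begin{itemize}
\item the Fresnel surfaces of all media;
\item the Fresnel surfaces of real medium tensors;
\item the smooth quartics that contain a smooth connected curve of degree $8$ and genus $5$.
\end{itemize}
Consequently, the polynomial identities satisfied by the $35$ components $\cG^{ijkl}$ are the multiples of one irreducible polynomial of degree $27\,828\,198$.
\item For every $\kappa$ in a non-empty Zariski open subset of $\End W$, the surface $X(\kappa)$ is smooth and the following conditions on an arbitrary $\kappa'\in\End W$ are equivalent:
\begin{enumerate}
\item[(a)] $\cG_{\kappa'}$ is a non-zero multiple of $\cG_\kappa$.
\item[(b)] $\kappa'=(\gamma\Id+\delta\eta)(\alpha\Id+\beta\eta)^{-1}$, where $\eta=\kappa$ or $\eta=\overline\kappa$, and $\alpha\delta-\beta\gamma\neq0$.
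\end{enumerate}
If $\kappa$ and $\kappa'$ are both real or both Hermitian, then $\alpha,\beta,\gamma,\delta$ can be chosen real.
\item Conditions \emph{(a)} and \emph{(b)} are also equivalent for every $\kappa$ in a non-empty Zariski open subset of the skewon-free tensors, with $\kappa'\in\End W$ still arbitrary.
\end{enumerate}
\end{theorem}

We prove the two theorems in turn and then discuss their assumptions.

\begin{proof}[Proof of Theorem \ref{thm:fibres}]
For (i), let $D$ be any $\pi$-nef class and let $\cL=\pi_*\cO_Y(D)$. We first show that $\cL$ is admissible if and only if $D\in\cD(X)$. By Proposition \ref{prop:AV}(ii) we have $H^q(\cL(t))=H^q(\cO_Y(D+tH))$, so
\[
\chi(\cL(t))=2t^2+(D\cdot H)\,t+\tfrac12D^2+2.
\]
Hence equations \eqref{eq:D} are equivalent to $\chi(\cL)=-2$ and $\chi(\cL(\pm1))=0$. Suppose they hold. By Serre duality, $\cO_Y(D-H)$ is acyclic if and only if $\cO_Y(H-D)$ is. Both bundles $\cO_Y(H\pm D)$ have $\chi=0$. They also have $H^2=0$, since their duals have degree $-4$. Thus they are acyclic precisely when they have no sections, as claimed.

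Suppose $X(\Gamma)=X$. By Lemma \ref{lem:irr}(i) and Proposition \ref{prop:AV}(i), we have $\cL_\Gamma=\pi_*\cO_Y(D)$ for a $\pi$-nef class $D$. This class is unique, since Proposition \ref{prop:AV}(ii) gives $\cO_Y(D)=\pi^*\cL_\Gamma/\mathrm{torsion}$. As $\cL_\Gamma$ is admissible, $D\in\cD(X)$.

Conversely, suppose $D\in\cD(X)$. By Theorem \ref{thm:sheaf}, $\pi_*\cO_Y(D)$ is the Fresnel sheaf of exactly one duality class. The Fresnel polynomial of this class is a non-zero quartic form that vanishes on the irreducible quartic $X$. Its Fresnel surface is therefore $X$. This proves (i).

The bijection commutes with complex conjugation, so (ii) follows from Lemma \ref{lem:irr}(iv) and (v).

For (iii), let $D$ be the class of $\Gamma$, and let $E_i$ be the exceptional curves over the nodes. They are disjoint and $E_i^2=-2$. The completed local ring of a node has two reflexive modules of rank one: the free module, and the ideal of a ruling of the cone, which needs two generators. They give $D\cdot E_i=0$ and $D\cdot E_i=1$, respectively. The optic axes are thus the nodes with $D\cdot E_i=1$. Let these correspond to $E_1,\dots,E_m$, and set
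\[
D_0=D+\tfrac12(E_1+\dots+E_m).
\]
Then $D_0$ is orthogonal to $H$ and to all exceptional curves, and $D_0^2=\frac m2-8$. By the Hodge index theorem, $m=16$ if and only if $D_0=0$.

By Proposition \ref{prop:adj}, the class of $\overline\Gamma$ equals $-D$ modulo exceptional curves, and it has the same degrees as $D$ on these curves. It is therefore $-D-E_1-\dots-E_m$, which equals $D$ if and only if $D_0=0$. Part (i) and Lemma \ref{lem:irr}(iii) now give the first claim.

If there are $16$ nodes and the Picard number is $17$, then $H$ and the $E_i$ span $\Pic Y\otimes\mathbb Q$. Every element of $\cD(X)$ then has $D_0=0$ and $m=16$, so it equals $-\frac12(E_1+\dots+E_{16})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that a general medium has a smooth Fresnel surface. The bundle $\cE\otimes\C^2$ is generated by its space of sections $W\otimes\C^2$. By generic transversality, six general sections define a map that is transverse to the stratification of $6\times6$ matrices by rank. The matrices of corank at least $2$ have codimension $4$, so they are avoided on $\PP^3$. The matrices of corank one form a smooth hypersurface along which $\det$ vanishes to first order. Hence the media with smooth Fresnel surface form a non-empty Zariski open subset $M$ of the Grassmannian.

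Let $\Phi\colon M\to\PP^{34}$ be the morphism $\Gamma\mapsto X(\Gamma)$. Theorem \ref{thm:fibres}(i) and Lemma \ref{lem:rank2} give
\begin{equation}\label{eq:incl}
\cN_2\subset\Phi(M)\subset\cN.
\end{equation}
Since $\cN_2$ is dense in $\cN$, the closure of $\Phi(M)$ is $\Sigma$. As $M$ is irreducible, so is $\Sigma$. The real tensors in $M$ are Zariski dense in the Grassmannian, so the first two sets in (i) also have closure $\Sigma$.

If a smooth quartic contains a smooth connected curve $C$ of degree $8$ and genus $5$, then $C^2=8$ and $D=C-2H$ satisfies \eqref{eq:D}. Conversely, for $\Gamma\in M$ the line bundle $\cL_\Gamma(2)=\cO_X(2H+D)$ is globally generated by \eqref{eq:res}. It has degree $8$ and self-intersection $8$. By Bertini's theorem and adjunction, a general section vanishes on a smooth connected curve of degree $8$ and genus $5$. The third set thus lies between $\Phi(M)$ and $\cN$.

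Since $\cG_{\lambda\kappa}=\lambda^3\cG_\kappa$, the Fresnel polynomials are Zariski dense in the affine cone over $\Sigma$. The ideal of this cone is generated by one irreducible polynomial, whose degree is given by Proposition \ref{prop:degree}. This proves (i).

In (ii) and (iii), implication (b) $\Rightarrow$ (a) holds whenever $\cG_\kappa\neq0$, by duality invariance and Proposition \ref{prop:adj}. Let $Z$ be the set of tensors $\kappa$ with $\cG_\kappa\neq0$ for which (a) $\Rightarrow$ (b) fails for some $\kappa'$. By Chevalley's theorem, $Z$ is constructible.

If $X(\kappa)\in\cN_2$, then $\cD(X(\kappa))=\{D,-D\}$ by Lemma \ref{lem:rank2}. By Proposition \ref{prop:adj}, these two elements are the classes of $\kappa$ and $\overline\kappa$. Theorem \ref{thm:fibres}(i) then shows that $\kappa\notin Z$. Suppose $Z$ is Zariski dense. Then it contains a non-empty Zariski open subset of $M$, whose image under $\Phi$ contains a non-empty Zariski open subset of $\Sigma$. This image meets $\cN_2$, a contradiction. So $Z$ lies in a proper algebraic subset. The statement on real coefficients is Lemma \ref{lem:irr}(iv), and (ii) follows.

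For (iii) we use two classical facts. First, a general skewon-free tensor has a Kummer quartic with $16$ nodes as its Fresnel surface, and every Kummer quartic occurs \cite{BFIH}, \cite[Chapter 6]{GH}. Second, the resolution of a very general Kummer quartic has Picard number $17$, since a very general Jacobian of genus $2$ has Picard number one. If $Z$ contained a dense subset of the skewon-free tensors, it would contain a non-empty open subset of them. It would then contain a tensor whose Fresnel surface has $16$ nodes and a resolution of Picard number $17$. This contradicts Theorem \ref{thm:fibres}(iii).
\end{proof}

Let us first relate Theorem \ref{thm:main}(ii) to measured wave speeds. The Zariski open set meets the real tensors, and also the Hermitian tensors, in an open dense set of full measure. In both cases the Fresnel polynomial is real. Suppose the real zero sets of $\cG_\kappa$ and $\cG_{\kappa'}$ agree near one non-zero real wave covector of $\kappa$. Then $\cG_{\kappa'}\neq0$, and $\cG_{\kappa'}$ vanishes on a Zariski dense subset of the smooth surface $X(\kappa)$. So (a) holds. An arbitrarily small piece of one sheet of the real Fresnel surface therefore determines a generic medium up to (b).

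Second, generic real media include media with a well-posed Cauchy problem. Let $S\xi=(-\xi_1,\xi_0,-2\xi_3,2\xi_2)$ and $\kappa_0(u\wedge v)=Su\wedge v+u\wedge Sv$. For real $B_1,B_2\in W^*$, define $\kappa$ by
\[
F\wedge\kappa(F')=F\wedge\kappa_0(F')+B_1(F)B_2(F').
\]
This is a special decomposable medium in the sense of \cite{LBF}. The form $b_\xi$ is the sum of the skew form $\xi\wedge u\wedge S\xi\wedge v$ and a form of rank at most one. Hence $\cG_\kappa$ is a non-zero constant times $B_1(\xi\wedge S\xi)B_2(\xi\wedge S\xi)$. The components of $\xi\wedge S\xi$ include
\[
\xi_0^2+\xi_1^2,\qquad 2(\xi_2^2+\xi_3^2),\qquad 2\xi_0\xi_2+\xi_1\xi_3,\qquad -\xi_0\xi_2-2\xi_1\xi_3.
\]
With $|\xi|^2=\sum\xi_i^2$, we can therefore arrange that
\[
\cG_\kappa=(|\xi|^2-4\xi_0\xi_2)(|\xi|^2-6\xi_0\xi_2).
\]
The factors are Lorentz forms with the common timelike covector $(1,0,1,0)$ and with no common non-zero real zero. So $\cG_\kappa$ is strictly hyperbolic, and the same holds for all real tensors near $\kappa$. For such a constant medium on $\R^4$, each non-zero spatial Fourier mode has four distinct real frequencies on the $4$-dimensional space of divergence-free $(\mathbf D,\mathbf B)$. The Cauchy problem for divergence-free data is then well posed in $L^2$. In contrast to crystals, these media have no real optic axis.

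Third, the genericity in Theorem \ref{thm:main}(ii) cannot be replaced by smoothness if one wants only two duality classes. By surjectivity of the period map, there is a K3 surface with Picard lattice $\operatorname{diag}(4,-8,-8)$. All its intersection numbers are divisible by $4$, so by Saint-Donat's criterion the first basis vector, up to sign, embeds it as a smooth quartic \cite{Huy}. The argument of Lemma \ref{lem:rank2} shows that this quartic is the Fresnel surface of exactly four duality classes.

Lastly, the finiteness in Theorem \ref{thm:fibres} needs some assumption on the singularities. The Fresnel surface of an invertible $Q$-medium depends only on the symmetric part of $Q$ \cite[Appendix 3]{LF}. Varying the six antisymmetric components gives infinitely many duality classes with the same single light cone. For quartics with singularities worse than rational double points, such as the double light cones in \cite{D2}, Theorem \ref{thm:sheaf} still identifies the media with admissible sheaves, but we have not enumerated these sheaves.

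\end{document}
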